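\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\el}{\mathfrak l}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\conv}{conv}

\title[Grothendieck rings and reduction to rank one]
{Grothendieck rings of Lie superalgebras and reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short uniform proof of the Sergeev--Veselov description of the Grothendieck rings of the basic classical Lie superalgebras. It is deduced from a general principle: an exponential sum is a virtual supercharacter if and only if it is one for every subalgebra of rank one.
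\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a complex semisimple Lie algebra, the theory of Cartan and Weyl tells us exactly which exponential sums are integer combinations of characters (see e.g. \cite{FH}, Theorem 23.24):

{\it An element of the integral group ring of the weight lattice is a virtual character if and only if the Weyl group fixes it.}

The Weyl group is generated by reflections, so this condition can be tested one root at a time. The aim of this paper is to show that such a test can be justified directly, with no use of the Weyl group. This gives a simple proof of the super analogue of the classical result, which is due to Sergeev and Veselov \cite{SV}.

Let $\g=\g_0\oplus\g_1$ be a {\it basic classical} Lie superalgebra \cite{Kac,Kac2}. This means that $\g$ is simple and finite dimensional, $\g_0$ is reductive, and $\g$ carries a non-degenerate even invariant form $(\,,)$. Let $\h$ be a Cartan subalgebra of $\g_0$, let $R$ and $R_0$ be the sets of roots of $\g$ and $\g_0$, and let $W_0$ be the Weyl group of $\g_0$. The group of weights of $\g_0$ is
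$$
P_0=\{\lambda\in\h^* \mid 2(\lambda,\beta)/(\beta,\beta)\in\Z \text{ for all } \beta\in R_0\}.
$$
A root $\alpha$ is {\it isotropic} if $(\alpha,\alpha)=0$. Its multiplicity $m_\alpha=\dim\g_\alpha$ is then $2$ for $\g=A(1,1)=\mathfrak{psl}(2,2)$ and $1$ for all other $\g$. Put $D_\alpha e^\lambda=(\lambda,\alpha)e^\lambda$ and
\begin{equation}\label{J}
J(\g)=\{f\in\Z[P_0]^{W_0}\mid D_\alpha f\in (e^\alpha-1)^{m_\alpha}\,\C[P_0]\ \text{ for all isotropic }\alpha\in R\}.
\end{equation}
Denote by $K(\g)$ the Grothendieck ring of all finite dimensional $\g$-modules, in which the change of parity acts as $-1$.

\medskip

{\bf Theorem} (Sergeev and Veselov \cite{SV}). {\it For every basic classical Lie superalgebra $\g$, including $A(1,1)$, taking supercharacters defines a ring isomorphism $\Sch: K(\g)\to J(\g)$.}

\medskip

The difficulty lies in the surjectivity. In \cite{SV} it is proved for the superalgebras of type II by a geometric reformulation of Kac's list of highest weights, verified family by family. For type I it is proved by means of explicit generators of $J(\g)$ and Kac modules, and $A(1,1)$ is treated separately. Gorelik \cite{G} found a second proof, for the finite dimensional Kac--Moody superalgebras, which needs no character formulas. It constructs so-called short bases of the character ring. It depends on a special choice of simple roots and on the criteria for a highest weight module to be finite dimensional, and it requires an additional argument for $\mathfrak{gl}(n,n)$.

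The proof below does not need to know which highest weight modules are finite dimensional. It uses no simple roots and does not distinguish between the families. For a root $\alpha$, let $\el_\alpha$ be the sum of $\h$ and the root spaces of all rational multiples of $\alpha$. We call $\el_\alpha$ a {\it subalgebra of rank one}. Our main step is the following statement, which holds for any finite dimensional Lie superalgebra with a root decomposition whose zero weight space is $\h$ (Theorem \ref{reduction}):

{\it An element of $\Z[\h^*]$ is a virtual supercharacter of $\g$ if and only if it is a virtual supercharacter of every $\el_\alpha$.}

The conditions in (\ref{J}) are exactly the conditions in rank one, so the Theorem follows.

The idea is as follows. After a choice of Borel subalgebra, any $f$ can be expanded in the supercharacters of irreducible highest weight modules. A priori both the modules and the sum are infinite. The condition in rank one implies that the expansion does not change when we pass to a neighbouring Borel subalgebra. After finitely many such steps we reach the opposite Borel subalgebra. The expansion is then bounded both from above and from below, and so it is finite.

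Several ingredients are well known. The calculation for an isotropic root is that of \cite{SV}, Propositions 4.3 and 8.2, and we repeat it for completeness. Infinite expansions in irreducible characters are standard in the theory of the category $\mathcal O$ (see \cite{Kac3}, Chapter 9). Following one irreducible module along a chain of Borel subalgebras is the method of odd reflections \cite{LSS,S}. The new point is to apply this method to the whole expansion of $f$ at once.

\section{Supercharacters and highest weight expansions}\label{expansions}

In this section $\g$ is any finite dimensional complex Lie superalgebra with a commutative subalgebra $\h\subset\g_0$ and a decomposition into $\h$-eigenspaces
\begin{equation}\label{root}
\g=\h\oplus\bigoplus_{\alpha\in R}\g_\alpha,\qquad \emptyset\ne R\subset\h^*\setminus\{0\}.
\end{equation}
The subalgebras of rank one
$$
\el_\alpha=\h\oplus\bigoplus_{\beta\in R\cap\Q\alpha}\g_\beta
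$$
are again of this form, so everything said here applies to them too.

All modules and submodules are $\Z_2$-graded. The ring $K(\g)$ is generated by the classes of finite dimensional modules. The relations are additivity in exact sequences and $[\Pi V]=-[V]$, where $\Pi$ changes the parity, and multiplication comes from the tensor product. The {\it supercharacter} of $V$ is
$$
\sch V=\sum_\lambda(\sdim V_\lambda)\,e^\lambda,
$$
where $V_\lambda$ are the generalized weight spaces and $\sdim$ is the even dimension minus the odd one. It defines a ring homomorphism $\Sch:K(\g)\to\Z[\h^*]$. We denote its image by $S(\g)$ and call the elements of $S(\g)$ {\it virtual supercharacters}.

The group $K(\g)$ is spanned by the classes of irreducible modules. On an irreducible finite dimensional module $\h$ acts diagonally, because the eigenvectors span a non-zero submodule. For a formal sum $f=\sum a_\lambda e^\lambda$ we write $\Supp f=\{\lambda\mid a_\lambda\neq0\}$.

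Let $\Gamma\subset\h^*$ be a finitely generated subgroup containing $R$. It has no torsion, so it is a lattice in the real vector space $E=\Gamma\otimes_\Z\R$. All convex hulls and lines will be taken in $E$. A linear form $\phi\in E^*$ is {\it regular} if it vanishes on no root. Such a form defines a set of positive roots $\{\alpha\in R\mid\phi(\alpha)>0\}$, and hence a Borel subalgebra. A {\it $\phi$-highest vector} is a non-zero homogeneous weight vector killed by all $\g_\alpha$ with $\phi(\alpha)>0$.

The usual construction by Verma modules and the PBW theorem (see e.g. \cite{Kac2}) gives the following facts.

\begin{itemize}
\item For each $\lambda\in\Gamma$ there is an irreducible module $L_\phi(\lambda)$ with an even $\phi$-highest vector of weight $\lambda$. Any irreducible module with a $\phi$-highest vector of this weight is isomorphic to $L_\phi(\lambda)$ or to $\Pi L_\phi(\lambda)$.
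\item The module $L_\phi(\lambda)$ is a direct sum of finite dimensional weight spaces. The weight $\lambda$ has multiplicity one, and the other weights are obtained from $\lambda$ by adding roots on which $\phi$ is negative. The $\phi$-highest vector is unique up to a scalar.
\end{itemize}

An irreducible finite dimensional module with weights in $\Gamma$ has a $\phi$-highest vector for every regular $\phi$.

We call a subset of $\Gamma$ {\it $\phi$-finite} if, for each $t\in\R$, only finitely many of its elements satisfy $\phi\ge t$. For example, the set of weights of $L_\phi(\lambda)$ is $\phi$-finite.

\medskip

{\bf Definition.} A {\it $\phi$-expansion} of $f\in\Z[\Gamma]$ is an equality
\begin{equation}\label{exp}
f=\sum_i c_i\sch L_i,\qquad c_i\in\Z\setminus\{0\},
\end{equation}
where the $L_i$ are irreducible modules having $\phi$-highest vectors, whose weights $\lambda_i\in\Gamma$ are pairwise distinct and form a $\phi$-finite set.

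\medskip

The number of terms and the dimensions of the $L_i$ may be infinite. However, for every $t\in\R$,
\begin{equation}\label{half}
\sum_i\ \sum_{\phi(\mu)\ge t}\dim (L_i)_\mu<\infty.
\end{equation}
Thus (\ref{exp}) makes sense coefficient by coefficient, in any order of summation.

Number the terms so that $\phi(\lambda_1)\ge\phi(\lambda_2)\ge\dots$, and consider the remainders
$$
f_i=f-\sum_{j<i}c_j\sch L_j=\sum_{j\ge i}c_j\sch L_j.
$$
Since $\lambda_i$ is not a weight of $L_j$ for $j>i$, the coefficient of $e^{\lambda_i}$ in $f_i$ is $\pm c_i$. Therefore
\begin{equation}\label{lead}
\lambda_i\in\Supp f_i,\qquad \phi(\mu)\le\phi(\lambda_i)\ \text{ for all }\mu\in\Supp f_i.
\end{equation}

\begin{proposition}\label{basic}
The map $\Sch$ is injective. For every regular $\phi$, every $f\in\Z[\Gamma]$ has a $\phi$-expansion.
\end{proposition}

\begin{proof}
Write a non-zero element of $K(\g)$ as $\sum c_i[L_i]$, where $c_i\ne0$ and the $L_i$ are irreducible and pairwise non-isomorphic, even after a change of parity. Choose $\Gamma$ containing their weights, and any regular $\phi$. Then $\sum c_i\sch L_i$ is a $\phi$-expansion, and its sum is non-zero by (\ref{lead}) with $i=1$.

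For the second claim, consider all weights obtained from $\Supp f$ by adding any number of roots on which $\phi$ is negative. They form a $\phi$-finite set, so we can list them as $\mu_1,\mu_2,\dots$ with $\phi(\mu_1)\ge\phi(\mu_2)\ge\dots$. The series $\sch L_\phi(\mu_i)$ equals $e^{\mu_i}$ plus an integer combination of the $e^{\mu_j}$ with $j>i$. Hence the equation $f=\sum c_i\sch L_\phi(\mu_i)$ can be solved successively for integers $c_1,c_2,\dots$. It remains to omit the zero terms.
\end{proof}

\section{Ring $J(\g)$ and subalgebras of rank one}\label{rankone}

In this section $\g$ is basic classical. We need only the following standard facts about its structure (see \cite{Kac}, Section 2.5, and \cite{Kac2}).

The decomposition (\ref{root}) holds. The invariant form is non-degenerate on $\h$ and pairs $\g_\alpha$ with $\g_{-\alpha}$. For $X\in\g_\alpha$ and $Y\in\g_{-\alpha}$ we have $[X,Y]=(X,Y)H_\alpha$, where $H_\alpha\in\h$ is defined by $\lambda(H_\alpha)=(\lambda,\alpha)$. Each subalgebra of rank one can be written as $\el_\alpha$ with $\alpha$ of one of three kinds.

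\begin{enumerate}
\item[(i)] The root $\alpha$ is even and non-isotropic, and $R\cap\Q\alpha=\{\pm\alpha\}$. The spaces $\g_{\pm\alpha}$ are one-dimensional and generate $\mathfrak{sl}(2)$.
\item[(ii)] The root $\alpha$ is odd and non-isotropic, and $R\cap\Q\alpha=\{\pm\alpha,\pm2\alpha\}$. The spaces $\g_{\pm\alpha}$ are one-dimensional and generate $\mathfrak{osp}(1,2)$, which contains the even root spaces $\g_{\pm2\alpha}$.
\item[(iii)] The root $\alpha$ is odd and isotropic, and $R\cap\Q\alpha=\{\pm\alpha\}$.
\end{enumerate}

In the first two cases let $\beta$ be the even root, that is, $\alpha$ or $2\alpha$ respectively. Let $s_\beta$ be the corresponding reflection, and put
$$
P_\beta=\{\lambda\in\h^*\mid 2(\lambda,\beta)/(\beta,\beta)\in\Z\}.
$$

\begin{proposition}\label{three}
In the cases {\rm (i)} and {\rm (ii)} we have $S(\el_\alpha)=\Z[P_\beta]^{s_\beta}$. In the case {\rm (iii)} we have
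$$
S(\el_\alpha)=\{f\in\Z[\h^*]\mid D_\alpha f\in(e^\alpha-1)^{m_\alpha}\,\C[\h^*]\}.
$$
\end{proposition}

\begin{proof}
Let $M(\lambda)$ be the irreducible $\el_\alpha$-module generated by an even vector $v$ of weight $\lambda$ with $\g_\alpha v=0$.

Consider first (i) and (ii). The inclusion $S(\el_\alpha)\subset\Z[P_\beta]^{s_\beta}$ follows from the representation theory of the subalgebra $\mathfrak{sl}(2)$ corresponding to $\beta$.

Conversely, every $s_\beta$-orbit in $P_\beta$ contains a weight $\lambda$ for which the integer $d=2(\lambda,\alpha)/(\alpha,\alpha)$ is non-negative. In the case (ii) this integer is even. Choose $X\in\g_\alpha$ and $Y\in\g_{-\alpha}$ with $[X,Y]=H_\alpha$. The vectors $Y^kv$ span $M(\lambda)$, and $XY^{k+1}v=a_kY^kv$, where
$$
a_{-1}=0,\qquad a_k=(\lambda-k\alpha,\alpha)\pm a_{k-1},
$$
with the plus sign in (i) and the minus sign in (ii). This gives $a_d=(d+1)(\lambda-\frac d2\alpha,\alpha)$ in (i) and $a_d=(\lambda-\frac d2\alpha,\alpha)$ in (ii). In both cases $a_d=0$, so $Y^{d+1}v=0$ by the uniqueness of the highest vector.

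Thus $M(\lambda)$ is finite dimensional, with weights among $\lambda,\lambda-\alpha,\dots,\lambda-d\alpha=s_\beta\lambda$. Its supercharacter is $s_\beta$-invariant, so it equals the orbit sum of $e^\lambda$ plus an integer combination of orbit sums with smaller $d$. By induction on $d$, all orbit sums belong to $S(\el_\alpha)$.

In the case (iii) put $m=m_\alpha$. Choose bases $X_1,\dots,X_m$ of $\g_\alpha$ and $Y_1,\dots,Y_m$ of $\g_{-\alpha}$ such that $[X_i,Y_j]=\delta_{ij}H_\alpha$. We have $[X_i,X_j]=[Y_i,Y_j]=0$, and $H_\alpha$ is central in $\el_\alpha$. The Verma module with highest weight $\lambda$ is the exterior algebra in $Y_1,\dots,Y_m$, on which $X_i$ acts as $(\lambda,\alpha)\,\partial/\partial Y_i$. It is irreducible if $(\lambda,\alpha)\ne0$, and otherwise its irreducible quotient is one-dimensional. Hence
$$
\sch M(\lambda)=\begin{cases} e^\lambda(1-e^{-\alpha})^m, & (\lambda,\alpha)\ne0,\\ e^\lambda, & (\lambda,\alpha)=0.\end{cases}
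$$
So $f\in S(\el_\alpha)$ if and only if the part of $f$ supported on each coset $\lambda+\Z\alpha$ with $(\lambda,\alpha)\neq0$ is divisible by $(e^\alpha-1)^m$. Divisibility by this monic polynomial in $e^\alpha$ is the same over $\Z$ and over $\C$. Since $D_\alpha$ multiplies the part on $\lambda+\Z\alpha$ by the scalar $(\lambda,\alpha)$, the claim follows.
\end{proof}

The group $P_0$ is the intersection of the groups $P_\beta$, and it contains $R$. The reflections $s_\beta$ generate $W_0$. Comparing Proposition \ref{three} with (\ref{J}), we obtain

\begin{corollary}\label{Jcap}
For every basic classical Lie superalgebra, $J(\g)=\bigcap_{\alpha\in R}S(\el_\alpha)$.
\end{corollary}

\section{Change of the Borel subalgebra}\label{change}

We return to the general setting of Section \ref{expansions}. Fix a root $\alpha$ and a regular form $\phi$, and write $\el=\el_\alpha$. If $\ell\subset E$ is a line parallel to $\alpha$ and $f$ is a formal sum supported in $\Gamma$, we denote by $f|_\ell$ the sum of those terms of $f$ whose exponents lie on $\ell$.

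\begin{lemma}\label{segment}
Let $f\in\Z[\Gamma]\cap S(\el)$. Then $f|_\ell\in S(\el)$. Suppose that $f|_\ell\neq0$, and let $\lambda$ be the point of its support at which $\phi$ is largest. Then the irreducible $\el$-module with $\phi$-highest weight $\lambda$ is finite dimensional, and its weights lie in the convex hull of $\Supp(f|_\ell)$.
\end{lemma}

\begin{proof}
Write $f=\sum b_s\sch M_s$, where $b_s\ne0$ and the $M_s$ are irreducible finite dimensional $\el$-modules, pairwise non-isomorphic up to parity. Either all weights of $M_s$ lie in $\Gamma\cap\ell$, or none does. Keeping only the modules of the first kind, we get $f|_\ell$, which proves the first claim.

The resulting sum is both a $\phi$-expansion and a $(-\phi)$-expansion of $f|_\ell$ for the superalgebra $\el$. Apply (\ref{lead}) with $i=1$ to each of them. We see that $\lambda$ is the $\phi$-highest weight of one of the remaining $M_s$, and that all weights of these modules lie between the two extreme points of $\Supp(f|_\ell)$.
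\end{proof}

We say that regular forms $\phi$ and $\psi$ are {\it adjacent along $\alpha$} if they have opposite signs on $\alpha$ and the same sign on every root outside $\Q\alpha$. The following lemma is the heart of the proof.

\begin{lemma}\label{wall}
Let $\phi$ and $\psi$ be adjacent along $\alpha$, and let $f\in\Z[\Gamma]\cap S(\el_\alpha)$. Then every $\phi$-expansion of $f$ is also a $\psi$-expansion.
\end{lemma}

\begin{proof}
Let $\theta$ be a combination of $\phi$ and $\psi$ with positive coefficients such that $\theta(\alpha)=0$. On every root outside $\Q\alpha$ the forms $\theta,\phi,\psi$ have the same sign. So
$$
\g=\uu^-\oplus\el\oplus\uu^+,\qquad \uu^\pm=\bigoplus_{\pm\theta(\beta)>0}\g_\beta,
$$
where $\uu^\pm$ are subalgebras normalized by $\el$. Consider the convex set
$$
C=\conv(\Supp f)+\sum_{\beta\in R,\ \theta(\beta)<0}\R_{\ge0}\,\beta\ \subset E.
$$
Both $\phi$ and $\psi$ are negative on the roots in this sum, so the subsets of $C$ defined by $\phi\ge t$ and by $\psi\ge t$ are bounded. Hence $C\cap\Gamma$ is both $\phi$-finite and $\psi$-finite. Since $\phi(\alpha)\psi(\alpha)<0$, it follows that $C\cap\Gamma$ meets each line parallel to $\alpha$ in a finite set.

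Let (\ref{exp}) be a $\phi$-expansion of $f$, numbered as in (\ref{lead}). We prove by induction on $i$ that
\begin{equation}\label{claim}
\text{all weights of $L_i$ lie in $C$, and $L_i$ has a $\psi$-highest vector.}
\end{equation}

Assume this for all $j<i$. Then the remainder $f_i=f-\sum_{j<i}c_j\sch L_j$ is supported in $C$. Let $\ell=\lambda_i+\R\alpha$. For $j<i$, the weight spaces of $L_j$ with weights on $\ell$ form an $\el$-module, which is finite dimensional because $C\cap\Gamma\cap\ell$ is finite. Also $f|_\ell\in S(\el)$ by Lemma \ref{segment}. Therefore $f_i|_\ell\in S(\el)$. By (\ref{lead}), $\lambda_i$ is the point of $\Supp(f_i|_\ell)$ at which $\phi$ is largest. Now apply Lemma \ref{segment} to $f_i|_\ell$. Since $C$ is convex, the irreducible $\el$-module with $\phi$-highest weight $\lambda_i$ is finite dimensional and has all its weights in $C$.

Up to parity, this module is $M=U(\el)v$, where $v$ is the $\phi$-highest vector of $L_i$. To see this, note that $\uu^+M=0$, because $\uu^+v=0$ and $\el$ normalizes $\uu^+$. In a non-zero $\el$-submodule of $M$, take a homogeneous weight vector whose weight has the largest value of $\phi$. It is $\phi$-highest for $\el$ and is killed by $\uu^+$. So it is $\phi$-highest for $\g$, and hence is a multiple of $v$. Thus $M$ is irreducible.

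By the PBW theorem $L_i=U(\uu^-)M$, so all weights of $L_i$ lie in $C$. The finite dimensional $\el$-module $M$ has a $\psi$-highest vector. Being killed by $\uu^+$, this vector is $\psi$-highest for $\g$. This proves (\ref{claim}).

The $\psi$-highest weights of the $L_i$ are pairwise distinct, since no two of these modules are isomorphic up to parity. They lie in $C\cap\Gamma$, so they form a $\psi$-finite set. Thus (\ref{exp}) is a $\psi$-expansion.
\end{proof}

\section{Proof of the main Theorem}

\begin{thm}\label{reduction}
For every finite dimensional Lie superalgebra $\g$ with a decomposition {\rm(\ref{root})},
$$
S(\g)=\bigcap_{\alpha\in R}S(\el_\alpha).
$$
\end{thm}

\begin{proof}
Restriction of modules shows that $S(\g)\subset S(\el_\alpha)$ for every $\alpha$.

Conversely, let $f$ belong to all $S(\el_\alpha)$, and let $\Gamma$ be generated by $R$ and $\Supp f$. Choose a regular form $\phi$ and, by Proposition \ref{basic}, a $\phi$-expansion $f=\sum c_i\sch L_i$.

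The roots define finitely many hyperplanes in $E^*$, and two roots define the same hyperplane exactly when they are proportional over $\Q$. A generic segment from the chamber of $\phi$ to the chamber of $-\phi$ crosses these hyperplanes one at a time. So there are regular forms
$$
\phi=\phi_0,\ \phi_1,\ \dots,\ \phi_N=-\phi
$$
such that any two consecutive ones are adjacent along some root. Applying Lemma \ref{wall} $N$ times, we find that our expansion is also a $(-\phi)$-expansion.

Now use (\ref{half}) with $t=0$, both for $\phi$ and for $-\phi$. It gives $\sum_i\dim L_i<\infty$. So there are only finitely many $L_i$, each of them is finite dimensional, and $f\in S(\g)$.
\end{proof}

Let now $\g$ be basic classical. By Proposition \ref{basic} the map $\Sch$ is a ring isomorphism of $K(\g)$ onto $S(\g)$. By Theorem \ref{reduction} and Corollary \ref{Jcap} we have $S(\g)=J(\g)$. This proves the Theorem stated in the Introduction.

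\medskip

{\bf Example.} The role of the condition on $D_\alpha f$ is already visible for $\mathfrak{gl}(1,1)$. Let $\phi(\alpha)>0$ and $(\lambda,\alpha)\ne0$, so that $f=e^\lambda$ violates the condition. Then
$$
e^\lambda=\sum_{k\ge0}\sch L_\phi(\lambda-k\alpha)=-\sum_{k\ge1}\sch L_\phi(\lambda+k\alpha).
$$
The first sum is a $\phi$-expansion and the second is a $(-\phi)$-expansion, and they have no module in common. For $f=e^\lambda-e^{\lambda-n\alpha}$ with $n>0$, which satisfies the condition, the infinite tails cancel. Both expansions then become $\sum_{k=0}^{n-1}\sch L_\phi(\lambda-k\alpha)$.

\section{Super Weyl groupoid}

For $\g\ne A(1,1)$ the Theorem is restated in \cite{SV} in terms of the super Weyl groupoid. This is only a translation of the definition (\ref{J}), and we recall it briefly.

Regard $e^\lambda$ as the function $x\mapsto e^{(\lambda,x)}$ on $\h^*$. The groupoid acts by the elements of $W_0$ and, for each isotropic root $\alpha$, by the shift of the hyperplane $(\alpha,x)=0$ in the direction of $\alpha$. One sees from the root systems that $2(\alpha,\beta)/(\beta,\beta)=\pm1$ for some even root $\beta$, so $P_0\cap\C\alpha=\Z\alpha$. Hence two elements of $P_0$ give the same exponential function on this hyperplane exactly when they are congruent modulo $\Z\alpha$.

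For $f=\sum a_\lambda e^\lambda\in\Z[P_0]$ and $(\alpha,x)=0$ we have
$$
f(x+t\alpha)-f(x)=\sum_{\lambda\in P_0/\Z\alpha}\bigl(e^{t(\lambda,\alpha)}-1\bigr)\Bigl(\sum_{k\in\Z}a_{\lambda+k\alpha}\Bigr)e^{(\lambda,x)}.
$$
Distinct exponentials are linearly independent. So this expression vanishes for all such $x$ and all $t\in\C$ if and only if $\sum_k a_{\lambda+k\alpha}=0$ whenever $(\lambda,\alpha)\neq0$. This is the condition on $D_\alpha f$ in (\ref{J}). Thus $\Sch$ identifies $K(\g)$ with the ring of those elements of $\Z[P_0]$ which are invariant under $W_0$ and under these shifts.

The single value $t=1$, used in \cite{SV}, gives the same condition unless $(\lambda,\alpha)$ is a non-zero element of $2\pi i\Z$ for some $\lambda\in\Supp f$. To cover such weights, invariance should be understood for all $t$.

\section{Concluding remarks}

Theorem \ref{reduction} resembles Brauer's characterization of the virtual characters of a finite group by their restrictions to elementary subgroups (see \cite{Serre}, Section 11.1). It uses neither simplicity nor an invariant form, and so it has other applications. The proof of the main Theorem applies without change to $\mathfrak{gl}(m,n)$, and for a semisimple Lie algebra it gives the classical result with which we began.

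Another example is the periplectic Lie superalgebra $\mathfrak p(n)$. Put $x_i=e^{\varepsilon_i}$ and consider $f\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. The even roots $\varepsilon_i-\varepsilon_j$ require $f$ to be symmetric. The roots $2\varepsilon_i$ have no opposites and impose no condition. For the odd roots $\pm(\varepsilon_i+\varepsilon_j)$ with $i\neq j$, the calculation of the case (iii) applies with $m=1$ and with $(\lambda,\alpha)$ replaced by $\lambda_i-\lambda_j$. It requires the result of the substitution $x_i=t$, $x_j=t^{-1}$ to be independent of $t$. We thus recover the description of the supercharacter ring due to Im, Reif and Serganova \cite{IRS}, whose proof uses the Duflo--Serganova functor, parabolic induction and translation functors.

The assumption that the zero weight space is even excludes the queer Lie superalgebras, whose character rings are studied in \cite{R,G}. It would be interesting to extend the reduction to rank one to this case.

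\end{document}
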